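# One row operation: an elementary proof of Saito's theorem on MV polytopes in type A

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saito proved that the tableau map from Lusztig data to Berenstein–Zelevinsky data of type A is an isomorphism of crystals. We give a short, self-contained proof using one row operation on a matrix and a comparison on intervals. The same identity proves the Anderson–Mirković formula. We then derive Saito's quiver description of Mirković–Vilonen polytopes from a rank computation. No quantum groups, canonical bases, reflection functors or perverse sheaves are used.

## 1. The theorem

Fix $n\ge1$ and put $m=n+1$. Write $[p,q]=\{p,\dots,q\}$, $Lp=L\cup\{p\}$, $Lpq=L\cup\{p,q\}$. The empty set counts as an interval. Throughout, $i\in[1,n]$, $s_i$ is the transposition of $i$ and $i+1$, and
$$\mathcal K_i=\{K\subseteq[1,m]: i\notin K,\ i+1\in K\},\qquad I=[i+1,m]\in\mathcal K_i .$$
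The following definitions are those of [S, §§4.1, 5.2–5.6].

**Lusztig data.** Let $\mathcal B$ be the set of arrays $a=(a_{p,q})_{1\le p<q\le m}$ of nonnegative integers. Put $a_{p,q}=0$ for $q>m$. With $\alpha_s$ denoting the simple roots, define
$$\operatorname{wt}(a)=-\sum_{s=1}^n\ \sum_{p\le s<q}a_{p,q}\,\alpha_s,\qquad A_l=\sum_{k=l+1}^{m}(a_{i,k}-a_{i+1,k+1}),\qquad \varepsilon_i^*(a)=\max_{i\le l\le n}A_l .$$
Let $l_f$ and $l_e$ be the first and last indices attaining this maximum. Let $\delta_l$ be the array with $+1$ at $(i,l+1)$, with $-1$ at $(i+1,l+1)$ if $l>i$, and with zeros elsewhere. Set
$$\tilde f_i^*a=a+\delta_{l_f},\qquad \tilde e_i^*a=a-\delta_{l_e}\quad\text{if }\varepsilon_i^*(a)>0 .$$

These arrays are nonnegative, because $A_{l_f}>A_{l_f-1}$ when $l_f>i$, and $A_{l_e}>A_{l_e+1}$ (where $A_m=0$). Subtracting $\delta_l$ lowers $A_r$ by $2$, $1$ or $0$ according as $r<l$, $r=l$ or $r>l$. Hence $\tilde f_i^*\tilde e_i^*a=a$ when $\varepsilon_i^*(a)>0$.

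**BZ data.** Let $\mathcal{BZ}^e$ be the set of integer-valued functions $K\mapsto M_K$ on the subsets of $[1,m]$ such that $M_{[1,r]}=0$ for $0\le r\le m$, and
$$M_{Lp}+M_{Lq}\le M_{Lpq}+M_L\qquad(p<q),\tag{E}$$
$$M_{Lpr}+M_{Lq}=\min(M_{Lpq}+M_{Lr},\ M_{Lqr}+M_{Lp})\qquad(p<q<r).\tag{P}$$
Here $p,q,r$ lie outside $L$. These are the normalized Berenstein–Zelevinsky (BZ) data, which encode the Mirković–Vilonen (MV) polytopes [K1]. Put
$$\operatorname{wt}(M)=\sum_{s=1}^nM_{[s+1,m]}\,\alpha_s,\qquad \varepsilon_i^*(M)=M_{[i,m]}+M_{[i+2,m]}-M_I-M_{s_iI}.$$

Following Kamnitzer, $\tilde f_i^*M$ is the unique BZ datum that agrees with $M$ outside $\mathcal K_i$ and takes the value $M_I-1$ at $I$. If $\varepsilon_i^*(M)>0$, then $\tilde e_i^*M$ is defined in the same way with $M_I+1$. We will prove that these data exist and are unique.

In both crystals, $\tilde e_i^*$ gives the formal symbol $0$ when $\varepsilon_i^*=0$, and $\varphi_i^*=\varepsilon_i^*+\langle h_i,\operatorname{wt}\rangle$, where $h_i$ is the simple coroot.

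**The map.** For $K=\{k_1<\dots<k_r\}$, a *$K$-tableau* is an integer array $(\tau_{p,q})_{1\le p\le q\le r}$ with
$$\tau_{p,p}=k_p,\qquad \tau_{p,q}\le\tau_{p,q+1},\qquad \tau_{p,q}<\tau_{p+1,q}.$$
Its *cost* is $\sum_{p<q}a_{\tau_{p,q},\,\tau_{p,q}+q-p}$. Put $b_k=\sum_{p<k}a_{p,k}$ and
$$\Psi(a)_K=-\sum_{k\in K}b_k+\min\{\operatorname{cost}(\tau):\tau\text{ is a $K$-tableau}\}.$$

Finally, for $c\in\mathbb Z$ and any function $M$ on subsets, define
$$(R_i^cM)_K=\begin{cases}\min(M_K,\ M_{s_iK}+c)&K\in\mathcal K_i,\\ M_K&K\notin\mathcal K_i.\end{cases}$$

**Theorem 1.** *The map $\Psi$ is a bijection $\mathcal B\to\mathcal{BZ}^e$. It preserves $\operatorname{wt},\varepsilon_i^*,\varphi_i^*$ and commutes with $\tilde e_i^*$ and $\tilde f_i^*$. Moreover, for every $M\in\mathcal{BZ}^e$,*
$$\tilde f_i^*M=R_i^cM,\qquad\text{where }c=M_I-M_{s_iI}-1.\tag{AM}$$

The crystal isomorphism is Saito's main theorem [S, Theorem 5.6.3]. Formula (AM) is the Anderson–Mirković conjecture in type A, in the form of [S, Corollary 5.5.2]. Replacing every set by its complement gives its usual form. The accompanying quiver formula [S, (7.1.2)] is Theorem 2 in Section 5.

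## 2. Earlier proofs and what is new

The tableau formula and the bijectivity of $\Psi$ are due to Berenstein, Fomin and Zelevinsky [BFZ]. The earlier proofs of the other statements known to me are these.

* **Saito [S]** proves the isomorphism through quiver varieties. He uses Reineke's description of the PBW crystal [R], the Kashiwara–Saito theorem [KS], and results of [BFZ] on changes of reduced word. He also needs the labelling of components to be independent of the orientation, which he proves, following Kimura, with singular supports of perverse sheaves. He remarks that a direct calculation is possible but does not give one.
* **Kamnitzer [K1, K2]** identifies MV polytopes with $B(\infty)$, compatibly with Lusztig data and the involution $*$. Together with [R] and [BFZ], this also gives the isomorphism. The deduction is brief, but the work lies in the two identifications with the canonical basis. Kamnitzer gave the first proof of (AM), by a further induction on tropical Plücker relations. Recent combinatorial treatments [Sa, KLZ] quote his results.
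* **Baumann and Kamnitzer [BK]** prove a quiver description in types ADE using reflection functors for preprojective algebras and [KS]. See also [KaS] for type A.

The statements in this paper are therefore known. The contribution is a simpler proof, with two new steps.

1. We prove the single identity $\Psi(\tilde f_i^*a)=R_i^c\Psi(a)$. Both sides satisfy (P), so it suffices to compare them on intervals, where only one row of a tableau varies. This gives the existence of Kamnitzer's operators, the isomorphism and (AM) together. Neither crystal has to be identified with $B(\infty)$.
2. We prove the quiver formula by the same comparison on intervals. This removes all changes of reduced word, and with them the singular-support argument.

The tools have earlier sources. Viewing crystal operators as tropicalized multiplication by elementary matrices goes back to [BZ, BeK], and related valuation arguments for MV cycles appear in [BG, Mu]. Lemma 2 is a form of the minor formula of [BFZ]. Lemma 3 is known [BFZ, DKK, K2]. Lemma 4 is a pointwise form of [S, (8.1.2)]. All are proved here, and the proof of Theorem 1 invokes no result from these papers.

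## 3. Three lemmas

For an $m\times m$ matrix, let $\Delta_K$ be the minor with rows $K$ and columns $[1,|K|]$, with $\Delta_\emptyset=1$. Call a function $M$ **realizable** if there is a matrix over $\mathbb Z[t,t^{-1}]$ for which every $\Delta_K$ is nonzero, has nonnegative coefficients, and has lowest exponent $M_K$. For such Laurent polynomials there is no cancellation, so taking lowest exponents turns products into sums and sums into minima.

**Lemma 1.** *If $M$ is realizable, then $M$ satisfies* (P), *and $R_i^cM$ is realizable for all $i$ and $c$.*

*Proof.* Take lowest exponents in the classical Plücker identity
$$\Delta_{Lpr}\Delta_{Lq}=\Delta_{Lpq}\Delta_{Lr}+\Delta_{Lqr}\Delta_{Lp}$$
to get (P). Next, add $t^c$ times row $i$ to row $i+1$. This replaces $\Delta_K$ by $\Delta_K+t^c\Delta_{s_iK}$ if $K\in\mathcal K_i$, and leaves it unchanged otherwise. The new matrix realizes $R_i^cM$. ∎

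**Lemma 2.** *For every $a\in\mathcal B$, the function $\Psi(a)$ is realizable.*

*Proof.* For $d\ge1$ and a column vector $u$ of length $m$, put
$$(J_du)(k)=\sum_{s<k}t^{a_{s,s+d}}\,u(s).$$
Let $\mathbf 1$ be the all-ones column. For $K=\{k_1<\dots<k_r\}$, write $[u_1,\dots,u_r]_K=\det(u_q(k_p))$. Taking differences of consecutive rows and expanding by multilinearity gives
$$[\mathbf 1,J_du_1,\dots,J_du_{r-1}]_K=\sum_{K'}\Big(\prod_{s\in K'}t^{a_{s,s+d}}\Big)[u_1,\dots,u_{r-1}]_{K'}.$$
The sum is over the sets $K'=\{k'_1<\dots<k'_{r-1}\}$ with $k_p\le k'_p<k_{p+1}$.

Consider the matrix with columns
$$\mathbf 1,\quad J_1\mathbf 1,\quad J_1J_2\mathbf 1,\quad\dots,\quad J_1J_2\cdots J_{n}\mathbf 1 .$$
Apply the expansion to its minor $\Delta_K$ for $d=1,\dots,r-1$ in turn. The successive sets $K,K',K'',\dots$ are exactly the diagonals $(\tau_{p,p+d})_p$, for $d=0,1,2,\dots$, of a $K$-tableau. Hence $\Delta_K=\sum_\tau t^{\operatorname{cost}(\tau)}$. The sum is nonempty, since $\tau_{p,q}=k_p$ is a tableau. Multiplying each row $k$ by $t^{-b_k}$ gives a matrix realizing $\Psi(a)$. ∎

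**Lemma 3.** *A function satisfying* (P) *is determined by either of the following:*

(a) *its values on intervals;*

(b) *its values at $I$ and outside $\mathcal K_i$.*

*Proof.* (a) If $K$ is not an interval, put $p=\min K$ and $r=\max K$, and choose $q\notin K$ between them. Relation (P) with $L=K\setminus\{p,r\}$ expresses $M_K$ through five sets of smaller diameter. Induct on the diameter.

(b) Let $K\in\mathcal K_i$ with $K\ne I$, and choose $j$ in the symmetric difference $K\triangle I$. Either $j<i$ and $j\in K$, or $j>i+1$ and $j\notin K$. Apply (P) to the triple $\{j,i,i+1\}$ and $L=K\setminus\{j,i+1\}$. In both cases $M_K$ occurs on the left. Among the other five sets, only $K\triangle\{j\}$ lies in $\mathcal K_i$. Induct on $|K\triangle I|$. ∎

## 4. Proof of Theorem 1

Every $K$-tableau satisfies
$$k_p\le\tau_{p,q}\le k_q-(q-p).\tag{1}$$
So an interval $K=[s+1,j]$ has just one tableau, $\tau_{p,q}=s+p$, and
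$$\Psi(a)_{[s+1,j]}=-\sum_{p\le s<q\le j}a_{p,q}.\tag{2}$$
In particular, $\Psi(a)$ vanishes on the sets $[1,r]$, and $\Psi$ preserves weights.

### Step 1. Bijectivity

Saito quotes this step from [BFZ]. We include a proof.

By Lemmas 1 and 2, $M=\Psi(a)$ satisfies (P). To get (E), adjoin an index $0$ and put $a_{0,q}=0$. Let $\widehat M$ be the function on subsets of $[0,m]$ given by the tableau formula. It satisfies (P) by the same lemmas. For $K\subseteq[1,m]$ we have
$$\widehat M_{K0}=\widehat M_K=M_K.$$
Indeed, the extra first row of a $K0$-tableau has nonnegative cost, and it can always be filled with zeros at no cost. Relation (P) for $\widehat M$ and the triple $0<p<q$ now gives (E). Thus $M\in\mathcal{BZ}^e$.

By (2),
$$a_{p,q}=M_{[p,q]}+M_{[p+1,q-1]}-M_{[p,q-1]}-M_{[p+1,q]},\tag{3}$$
so $\Psi$ is injective. Conversely, given any $M\in\mathcal{BZ}^e$, define $a$ by (3). It is nonnegative by (E). The sum in (2) telescopes, showing that $\Psi(a)$ and $M$ agree on intervals. By Lemma 3(a) they are equal.

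### Step 2. A computation in one row

Fix $a$ and $i$, and put $M=\Psi(a)$ and $\varepsilon=\varepsilon_i^*(a)$. The intervals in $\mathcal K_i$ are
$$I_l=[i+1,l+1]\qquad(i\le l\le n),$$
and $I_n=I$.

By (1), a tableau for $s_iI_l=\{i\}\cup[i+2,l+1]$ differs from the unique $I_l$-tableau only in its first row. There, the first $r+1-i$ entries equal $i$ instead of $i+1$, and $r$ can be any element of $[i,l]$. The change in cost is
$$\sum_{k=i+1}^{r}(a_{i,k}-a_{i+1,k+1})=A_i-A_r .$$
With $h=b_i-b_{i+1}-A_i$, it follows that
$$M_{I_l}-M_{s_iI_l}=h+\max(A_i,\dots,A_l).\tag{4}$$

Formula (2) gives $M_{[k,m]}-M_{[k+1,m]}=\sum_{q>k}a_{k,q}-b_k$. Subtracting the case $k=i+1$ from the case $k=i$ yields
$$M_{[i,m]}-2M_I+M_{[i+2,m]}=-h .$$
Adding (4) for $l=n$ gives $\varepsilon_i^*(M)=\varepsilon$. Hence $\Psi$ preserves $\varepsilon_i^*$ and $\varphi_i^*$.

### Step 3. The main identity

Let $c=M_I-M_{s_iI}-1$. By (4), $c=h+\varepsilon-1$. We claim that
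$$\Psi(\tilde f_i^*a)=R_i^cM.\tag{5}$$
Both sides satisfy (P) by Lemmas 1 and 2. By Lemma 3(a), it suffices to compare them on intervals.

By (2), adding $\delta_{l_f}$ to $a$ lowers the values at the intervals $I_l$ with $l\ge l_f$ by one. It changes no other interval value.

The only intervals that $R_i^c$ can affect are the $I_l$. By (4),
$$(R_i^cM)_{I_l}-M_{I_l}=\min\big(0,\ \varepsilon-1-\max(A_i,\dots,A_l)\big)=\begin{cases}0&l<l_f,\\-1&l\ge l_f.\end{cases}$$
The changes agree, which proves (5).

### Step 4. Conclusion

By (5), the BZ datum $\Psi(\tilde f_i^*a)$ agrees with $M$ outside $\mathcal K_i$ and takes the value $M_I-1$ at $I$. By Lemma 3(b), it is the only such datum. So $\tilde f_i^*M$ is well defined, and
$$\tilde f_i^*M=\Psi(\tilde f_i^*a)=R_i^cM.$$

If $\varepsilon>0$, apply this to $\tilde e_i^*a$ and use $\tilde f_i^*\tilde e_i^*a=a$. We find that $\Psi(\tilde e_i^*a)$ agrees with $M$ outside $\mathcal K_i$ and takes the value $M_I+1$ at $I$. It is the only such datum by Lemma 3(b), so it is $\tilde e_i^*M$. If $\varepsilon=0$, both raising operators give $0$. This proves Theorem 1. ∎

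## 5. The quiver description

Let $V=V_1\oplus\dots\oplus V_n$ be a finite-dimensional graded complex vector space, and put $V_0=V_m=0$. Lusztig's variety $\Lambda_V$ consists of the pairs $B=(x,y)$ of commuting endomorphisms of $V$, of degrees $-1$ and $+1$ respectively. We use the Zariski topology.

Say that $x$ has *type* $a\in\mathcal B$ if it has $a_{p,q}$ Jordan strings occupying the degrees $p,\dots,q-1$. The types label the finitely many orbits of $\prod_kGL(V_k)$ on the space of all $x$. Since $\operatorname{tr}([g,x]y)=\operatorname{tr}(g[x,y])$, the pairs in $\Lambda_V$ with $x$ of type $a$ form the conormal bundle of the corresponding orbit. These bundles are irreducible and all have the same dimension. Their closures $\Lambda_a$ are therefore the irreducible components of $\Lambda_V$, as in [L].

For $K\subseteq[1,m]$, let $C_K(B)$ be the quotient of $V$ by the following relations, one family for each $k\in[1,m]$:
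$$v=xv\quad(v\in V_k)\quad\text{if }k\in K,\qquad\qquad v=yv\quad(v\in V_{k-1})\quad\text{if }k\notin K.$$
Put $M(B)_K=-\dim C_K(B)$.

This is Saito's function. Indeed, orient the edge between $k-1$ and $k$ to the left if $k\in K$, and to the right otherwise. Eliminate the space at each vertex that is not a sink, using one outgoing arrow. This identifies $C_K(B)$ with the cokernel of the map
$$\bigoplus_{k\text{ source}}V_k\longrightarrow\bigoplus_{l\text{ sink}}V_l$$
given by the oriented paths. Signs can be absorbed into the summands because the graph is a line.

**Theorem 2.** *For a general point $B$ of $\Lambda_a$, we have $M(B)=\Psi(a)$.*

The proof rests on the fact that a generic extension acts on $M(B)$ as a row operation. Fix $i$, put $W=V_{i-1}\oplus V_{i+1}$, and define
$$\sigma:V_i\to W,\quad v\mapsto(xv,-yv),\qquad\qquad \rho:W\to V_i,\quad(u,w)\mapsto yu+xw .$$
The commutation relation on $V_i$ is $\rho\sigma=0$.

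Fix a subspace $S\subseteq V_i$, put $\bar V=V/S$, and choose a splitting $V_i=\bar V_i\oplus S$. Let $\bar B\in\Lambda_{\bar V}$ have the maps $\bar\sigma,\bar\rho$, and put $H=\operatorname{im}\bar\sigma$. A *lift* of $\bar B$ is a point $B\in\Lambda_V$ that kills $S$ and induces $\bar B$. The only freedom in a lift is the map $\eta:W\to S$ in $\rho=(\bar\rho,\eta)$, and the only constraint is $\eta(H)=0$. So the lifts form the vector space $\operatorname{Hom}(W/H,S)$.

**Lemma 4.** *Every lift satisfies $M(B)_K=M(\bar B)_K$ for $K\notin\mathcal K_i$. A general lift satisfies*
$$M(B)=R_i^cM(\bar B),\qquad c=\dim W-\dim H-\dim V_i .$$

*Proof.* The space $C_K(\bar B)$ is the quotient of $C_K(B)$ by the image of $S$. If $K\notin\mathcal K_i$, then $v=xv$ or $v=yv$ is imposed on $V_i$, so this image is zero.

Now let $K\in\mathcal K_i$. Let $U$ be the quotient of $\bigoplus_{k\ne i}V_k$ by the relations with $k\ne i,i+1$. Let $\gamma:W\to U$ be the natural map. Then
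$$C_K(B)=\operatorname{coker}(\gamma,-\bar\rho,-\eta),\qquad C_K(\bar B)=\operatorname{coker}(\gamma,-\bar\rho),\qquad C_{s_iK}(\bar B)=U/\gamma(H).$$
Put $N=\ker\gamma\cap\ker\bar\rho$ and $D=\dim U+\dim V_i-\dim W$. Since $\bar\rho(H)=0$, we have $H\cap\ker\gamma=N\cap H$. Rank–nullity gives
$$\begin{aligned}
\dim C_K(B)&=D+\dim(N\cap\ker\eta),\\
\dim C_K(\bar B)&=D+\dim N-\dim S,\\
\dim C_{s_iK}(\bar B)-c&=D+\dim(N\cap H).
\end{aligned}$$
A general $\eta\in\operatorname{Hom}(W/H,S)$ has maximal rank on the subspace $N/(N\cap H)$. Therefore
$$\dim(N\cap\ker\eta)=\max\big(\dim N-\dim S,\ \dim(N\cap H)\big).$$
Thus the first of the three numbers above is the maximum of the other two, which is the asserted formula at $K$. There are finitely many $K$, so a general $\eta$ works for all of them. ∎

**Lemma 5.** *The points $B$ for which $M(B)$ is realizable are dense in $\Lambda_V$.*

*Proof.* Induct on $\dim V$. If $V=0$, then $M(B)=0=\Psi(0)$ is realizable.

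Otherwise, let $O\subseteq\Lambda_V$ be a nonempty open set and choose a point of it. Its two commuting nilpotent operators kill a nonzero homogeneous vector. So for some $i$, the subspace $S=\ker\sigma\subseteq V_i$ is nonzero at this point. Fix this $i$ and $S$, and put
$$Z=\{B\in\Lambda_V:\ker\sigma=S\}.$$
The map $Z\to\Lambda_{\bar V}$, $B\mapsto\bar B$, is a vector bundle over the open set where $\bar\sigma$ is injective, because $\dim H$ is constant there. In particular, it is an open map.

The image of $O\cap Z$ is thus nonempty and open. By induction it contains a point $\bar B$ with $M(\bar B)$ realizable. The lifts of $\bar B$ lying in $O$ form a nonempty open subset of a vector space. By Lemma 4, one of them satisfies $M(B)=R_i^cM(\bar B)$. This function is realizable by Lemma 1. ∎

*Proof of Theorem 2.* Consider the points of $\Lambda_a$ that lie on no other component and at which every $M(B)_K$ takes its generic value. They form a nonempty open subset of $\Lambda_V$, on which $x$ has type $a$. By Lemmas 5 and 1, the generic function $M(B)$ satisfies (P).

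For an interval $K=[s+1,j]$, we have $C_K(B)=V_s/x^{j-s}V_j$. Its dimension is the number of Jordan strings that meet degree $s$ but not degree $j$, namely $\sum_{p\le s<q\le j}a_{p,q}$. By (2) and Lemma 3(a), $M(B)=\Psi(a)$. ∎

This also identifies the geometric crystal. In the definition of [KS], a component $\Lambda$ has weight $-\sum_k(\dim V_k)\alpha_k$, and $\varepsilon_i^*(\Lambda)$ is the generic value of $\dim\ker\sigma$. Dividing a general point by $\ker\sigma$ gives a general point of a component $\bar\Lambda$. The operators $\tilde f_i^*$ and $\tilde e_i^*$ keep $\bar\Lambda$ fixed and change $\varepsilon_i^*$ by $+1$ and $-1$ respectively, with $\tilde e_i^*\Lambda=0$ when $\varepsilon_i^*(\Lambda)=0$.

**Corollary.** *The bijections $a\mapsto\Lambda_a$ and $\Lambda_a\mapsto\Psi(a)$ are isomorphisms of $*$-crystals.*

*Proof.* We have $M(B)_{[k+1,m]}=-\dim V_k$ and $M(B)_{s_iI}=-\dim\operatorname{coker}\sigma$. By Theorem 2 and rank–nullity, the second bijection therefore preserves $\operatorname{wt}$ and $\varepsilon_i^*$. By the first assertion of Lemma 4, the geometric operators leave the generic values outside $\mathcal K_i$ unchanged. The operator $\tilde f_i^*$ lowers the value $-\dim V_i$ at $I$ by one, and $\tilde e_i^*$ raises it by one. These are the defining properties of the operators on $\mathcal{BZ}^e$. The assertion about the first bijection now follows from Theorem 1. ∎
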